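\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathcal K}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\nxnx}{\mathbb N\rtimes\mathbb N^{\times}}
\newcommand{\qn}{\mathcal Q_{\mathbb N}}
\newcommand{\Tadd}{\TT_{\mathrm{add}}(\nxnx)}
\newcommand{\Tmult}{\TT_{\mathrm{mult}}(\nxnx)}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[A direct approach to boundary quotients]{A direct approach to the boundary
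quotients\\ of the Toeplitz algebra of the affine semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the structure theorems of Brownlowe, an Huef, Laca and
Raeburn for the boundary quotients of $\TT(\nxnx)$. These are the uniqueness
theorem for the additive boundary quotient, and the realisations of $\TT(\nxnx)$,
its two intermediate quotients and Cuntz's $\qn$ as Nica-Toeplitz algebras and Exel
crossed products. We deduce them from one commutation property of a family of range
projections. The proofs need no partial actions, no conditional expectations, and no
earlier uniqueness theorem except Coburn's.
\end{abstract}

\maketitle

\section{Introduction}

Brownlowe, an Huef, Laca and Raeburn \cite{bhlr} introduced two algebras, $\Tadd$
and $\Tmult$, which lie between the Toeplitz algebra $\TT(\nxnx)$ of \cite{lr} and
Cuntz's algebra $\qn$ \cite{cuntz}. They characterised the faithful representations
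of $\Tadd$ \cite[Theorem~3.5]{bhlr}, and used this uniqueness theorem to identify
$\Tadd$ and $\qn$ with the Nica-Toeplitz and Cuntz-Pimsner algebras of a product
system over $\nx$ with coefficients in $C(\T)$ \cite[Theorem~5.2]{bhlr}. They then
obtained $\TT(\nxnx)$ and $\Tmult$ from a second product system, with coefficients
in the classical Toeplitz algebra $\TT$, and showed that the four isomorphisms are
compatible \cite[Theorems~6.6 and~7.4]{bhlr}. Here we prove these four theorems from
the defining relations.

The uniqueness theorem is proved in \cite{bhlr} by passing to a partial crossed
product, using the description of the Nica spectrum in \cite{lr}, checking
topological freeness, and applying the theory of \cite{elq}. There are also general
theorems of this type, for semigroup algebras \cite{lr96,bls1,ls} and for product
systems \cite{fowler,fletcher,kl}. They rest on a conditional expectation, an
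analysis of its range, and an amenability hypothesis. For the product system over
$C(\T)$, the closest work to ours is that of Hong, Larsen and Szyma\'nski
\cite[Theorem~3.3]{hls}, who obtain the isomorphisms from universal properties by
calculating products of rank-one operators on different fibres. Coefficients in
other group algebras are treated in \cite[\S7]{bls2}.

Our starting point is an observation about the generators $s$ and $v_a$ and the
projections $P_a=\sum_{k=0}^{a-1}s^kv_av_a^*s^{*k}$. Given the other relations, the
relation $v_p^*v_q=v_qv_p^*$ says exactly that $P_a$ commutes with $v_b$ for coprime
$a$ and $b$, and this in turn says that $P_aP_b=P_{a\vee b}$. The first form drives
the uniqueness theorem, which we reduce to one norm inequality on a cyclic subspace.
The second form is Nica covariance, so no calculation with products of rank-one
operators is needed. We also realise both product systems as spaces of operators, on
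$\ell^2(\Z)$ and $\ell^2(\N)$, and this allows one argument to produce all four
isomorphisms.

Several of the ideas are borrowed. The description of Nica covariance by projections
is Fowler's \cite[\S5]{fowler}. Proposition~\ref{criterion} is an instance of his
uniqueness criterion \cite[Theorem~7.2]{fowler}, in the form given by Fletcher
\cite[Theorem~3.2]{fletcher}; what we contribute is a short proof. In that proof,
tensoring with a regular representation is the device behind Fell's absorption
principle (see \cite{kats} for semigroups), the cyclic subspace is the wandering
subspace of a Wold decomposition \cite{sz}, and the averaging is a standard use of
F{\o}lner sets (compare \cite{nica,li}). Auxiliary large primes already appear in the
proof of topological freeness in \cite{bhlr}. The identities in Lemma~\ref{basic}, and
variants of \eqref{wick}, are familiar from \cite{lr,hls}. We prove all of these
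facts in the form in which we use them.

After recalling the definitions in \S\ref{prelim}, we study the projections $P_a$ in
\S\ref{projs}. The uniqueness theorem is proved in \S\ref{faithful}, the isomorphisms
are constructed in \S\ref{exel}, and their compatibility is checked in \S\ref{cube}.
The last two sections are independent of \S\ref{faithful}. We do not revisit the
discussion of KMS states in \cite[\S4]{bhlr}.

\subsection*{Notation}
We have $\N=\{0,1,2,\dots\}$ and $\nx=\N\setminus\{0\}$. The letters $p,q,r$ stand
for primes, $e_p(a)$ is the exponent of $p$ in $a$, and $a\vee b$ is the least common
multiple of $a$ and $b$. The standard basis of an $\ell^2$-space is $\{\delta_n\}$,
and $\iota\in C(\T)$ is the function $z\mapsto z$.

\section{Preliminaries}\label{prelim}

\subsection{The Toeplitz algebra and its quotients}
We consider the following relations on isometries $S$ and $\{V_p:p\text{ prime}\}$ in
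a unital $C^*$-algebra, labelled as in \cite{bhlr}:
\begin{itemize}
\item[(T1)] $V_pS=S^pV_p$,
\item[(T2)] $V_pV_q=V_qV_p$,
\item[(T3)] $V_p^*V_q=V_qV_p^*$ for $p\ne q$,
\item[(T4)] $S^*V_p=S^{p-1}V_pS^*$,
\item[(T5)] $V_p^*S^kV_p=0$ for $0<k<p$,
\item[(Q5)] $\sum_{k=0}^{p-1}S^kV_pV_p^*S^{*k}=1$,
\item[(Q6)] $SS^*=1$.
\end{itemize}
We call $(S,V)$ an \emph{affine family} if it satisfies (T1), (T2), (T4) and (T5),
and then we put $V_a=\prod_pV_p^{e_p(a)}$ for $a\in\nx$. Note that (T4) follows from
(T1) and (Q6), because then $S^{p-1}V_pS^*=S^*V_pSS^*=S^*V_p$.

We take $\TT(\nxnx)$ to be the universal $C^*$-algebra generated by isometries $s$
and $v_p$ satisfying (T1)--(T5). That this agrees with the spatial definition is
\cite[Theorem~4.1]{lr}, and will be proved again in Example~\ref{regular}. The
\emph{additive boundary quotient} $\Tadd$ is obtained by imposing (Q6) as well, and
the \emph{multiplicative boundary quotient} $\Tmult$ by imposing (Q5). Cuntz's $\qn$
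is universal for a unitary $s$ and isometries $\{v_a:a\in\nx\}$ such that
$v_av_b=v_{ab}$, $v_as=s^av_a$ and $\sum_{k=0}^{a-1}s^kv_av_a^*s^{*k}=1$.

\begin{example}\label{model}
Let $I$ be $\N$ or $\Z$, and define isometries on $\ell^2(I)$ by
$U\delta_n=\delta_{n+1}$ and $R_a\delta_n=\delta_{an}$. Evaluating on basis vectors
shows that $(U,R)$ satisfies (T1)--(T5). For $I=\N$, the algebra $C^*(U)$ is the
Toeplitz algebra $\TT$. For $I=\Z$, the operator $U$ is unitary, and we identify
$C^*(U)$ with $C(\T)$ so that $U=\iota$.
\end{example}

We use Coburn's theorem \cite{coburn} in the following form. For every isometry $S$
there is a homomorphism of $\TT$ onto $C^*(S)$ which takes $U$ to $S$, and it is
injective if $S$ is not unitary.

\subsection{Exel systems and product systems}
Let $A$ be a unital $C^*$-algebra. An \emph{Exel system} $(A,\nx,\alpha,L)$ consists
of actions of $\nx$ by unital endomorphisms $\alpha_a$ and by unital positive maps
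$L_a$ such that $L_a(\alpha_a(f)g)=fL_a(g)$. Larsen \cite{larsen} associates to it a
product system $M=\bigsqcup_aM_a$ of Hilbert bimodules. The fibre $M_a$ is the
Hausdorff completion of a copy $\{q_a(f):f\in A\}$ of $A$, and the operations are
\[
\langle q_a(f),q_a(g)\rangle=L_a(f^*g),\qquad q_a(f)q_b(g)=q_{ab}(f\alpha_a(g)).
\]
We identify $M_1$ with $A$, so that the module actions are products with elements of
$M_1$.

A \emph{representation} $\psi$ of $M$ in a $C^*$-algebra is a family of linear maps
$\psi_a$ on the $M_a$ such that $\psi_1$ is a homomorphism,
$\psi_a(m)\psi_b(n)=\psi_{ab}(mn)$ and
$\psi_a(m)^*\psi_a(m')=\psi_1(\langle m,m'\rangle)$. It determines homomorphisms
$\psi^{(a)}$ on $\KK(M_a)$ with $\psi^{(a)}(\Theta_{m,n})=\psi_a(m)\psi_a(n)^*$.
In our examples every adjointable operator on $M_a$ will be compact. So for
$a\mid c$ we have homomorphisms $\iota_a^c:\KK(M_a)\to\KK(M_c)$ with
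$\iota_a^c(X)(mn)=(Xm)n$, and $\iota_1^c$ is the left action of $A=\KK(M_1)$.
Following Fowler \cite{fowler}, we call $\psi$ \emph{Nica covariant} if
\begin{equation}\label{nica}
\psi^{(a)}(X)\psi^{(b)}(Y)
=\psi^{(a\vee b)}\big(\iota_a^{a\vee b}(X)\,\iota_b^{a\vee b}(Y)\big)
\end{equation}
for all $X\in\KK(M_a)$ and $Y\in\KK(M_b)$, and \emph{Cuntz-Pimsner covariant} if
$\psi_1(f)=\psi^{(c)}(\iota_1^c(f))$ for all $f\in A$ and $c\in\nx$. The
\emph{Nica-Toeplitz algebra} $\NT(M)$ and the \emph{Cuntz-Pimsner algebra} $\OO(M)$
are generated by universal representations $i$ and $j$ of these two kinds. As in
\cite[\S5]{bhlr}, the \emph{Exel crossed product} $A\rtimes_{\alpha,L}\nx$ is
$\OO(M)$.

\section{The range projections of an affine family}\label{projs}

In this section $(S,V)$ is an affine family, and $A_0$ is the $*$-algebra generated
by $S$. For $0\le k<a$ we put $W_{k,a}=S^kV_a$, and we define
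\[
\gamma_a(X)=\sum_{k=0}^{a-1}W_{k,a}XW_{k,a}^*,\qquad P_a=\gamma_a(1).
\]

\begin{lemma}\label{basic}
Let $a,b\in\nx$.
\begin{enumerate}
\item We have $V_aS=S^aV_a$, $S^*V_a=S^{a-1}V_aS^*$ and $V_aS^*=S^{*a}V_a$.
\item For $k\in\N$, the element $V_a^*S^kV_a$ is $S^{k/a}$ if $a\mid k$, and is $0$
otherwise.
\item The $W_k:=W_{k,a}$ are isometries with orthogonal ranges, and for $0\le k<a-1$
\begin{equation}\label{shift}
\begin{aligned}
SW_k&=W_{k+1},&\qquad SW_{a-1}&=W_0S,\\
S^*W_{k+1}&=W_k,& S^*W_0&=W_{a-1}S^*.
\end{aligned}
\end{equation}
\item The $\gamma_a$ are homomorphisms with $\gamma_a\gamma_b=\gamma_{ab}$, and $P_a$
is a projection which commutes with $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two identities in (a) hold for primes and pass to products. For instance,
if they hold for $a$ and $b$, then
\[
S^*V_aV_b=S^{a-1}V_aS^{b-1}V_bS^*=S^{ab-1}V_{ab}S^*.
\]
Multiplying the second on the left by $S^{*(a-1)}$ gives the third. For prime $a$,
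part (b) follows from (T1) and (T5) on dividing $k$ by $a$, and it passes to products
because $V_{ab}^*S^kV_{ab}=V_b^*(V_a^*S^kV_a)V_b$. Part (c) follows at once from (a)
and (b).

By (c), $\gamma_a$ is a homomorphism, and $\gamma_a\gamma_b=\gamma_{ab}$ because
$W_{j,a}W_{k,b}=W_{j+ak,ab}$. Finally, \eqref{shift} gives $P_aSP_a=SP_a$ and
$P_aS^*P_a=S^*P_a$, so $P_aS=SP_a$.
\end{proof}

\begin{prop}\label{key}
The following are equivalent:
\begin{itemize}
\item[(i)] $(S,V)$ satisfies \textup{(T3)};
\item[(ii)] $P_aV_b=V_bP_a$ whenever $a$ and $b$ are coprime;
\item[(iii)] $P_aP_b=P_{a\vee b}$ for all $a,b\in\nx$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (i), and let $a$ and $b$ be coprime, so that $V_b^*V_a=V_aV_b^*$. Given
$k\in\N$, choose $l,m\in\N$ with $k+bm=al$. Then
\begin{equation}\label{wick}
V_b^*S^kV_a=V_b^*S^{*bm}S^{al}V_a=S^{*m}V_b^*V_aS^l=S^{*m}V_aV_b^*S^l.
\end{equation}
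We also have $V_bS^kV_a=S^{bk}V_aV_b$. Since $P_a$ commutes with $S$ and
$P_aV_a=V_a$, both elements are unchanged when multiplied on the left by $P_a$. Thus
$P_aV_b^*P_a=V_b^*P_a$ and $P_aV_bP_a=V_bP_a$, which gives (ii).

Assume (ii). If $a$ and $b$ are coprime, then $P_a$ commutes with each $W_{k,b}$, so
$P_aP_b=\gamma_b(P_a)=P_{ab}$. Applying $\gamma_d$ gives $P_{da}P_{db}=P_{dab}$,
which is (iii).

Assume (iii), and let $p\ne q$. Then $P_pV_q=P_pP_qV_q=\gamma_q(P_p)V_q=V_qP_p$.
Hence, by Lemma~\ref{basic}(b),
\[
V_p^*V_q=V_p^*P_pV_q=V_p^*V_qP_p
=\sum_{k=0}^{p-1}(V_p^*S^{qk}V_p)V_qV_p^*S^{*k}=V_qV_p^*.\qedhere
\]
\end{proof}

\begin{cor}\label{full}
An affine family satisfying \textup{(Q5)} has $P_a=1$ for all $a$, and satisfies
\textup{(T3)}. The algebra $\qn$ is the quotient of $\TT(\nxnx)$ by \textup{(Q5)} and
\textup{(Q6)}.
\end{cor}

\begin{proof}
Relation (Q5) says that each $\gamma_p$ is unital. Then so is each $\gamma_a$, and
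Proposition~\ref{key} gives (T3). In particular, the quotient satisfies Cuntz's
relations. Conversely, the generators of $\qn$ satisfy (T1), (T2), (Q5) and (Q6).
These imply (T4), they imply (T5) because projections with sum $1$ are orthogonal,
and hence they imply (T3).
\end{proof}

\begin{cor}\label{span}
If $(S,V)$ satisfies \textup{(T3)}, then the elements $fV_aV_b^*g$ with $f,g\in A_0$
span a dense subspace of $C^*(S,V)$.
\end{cor}

\begin{proof}
The span is self-adjoint and contains the generators, so we check that it is an
algebra. Since $V_cA_0\subset A_0V_c$ by Lemma~\ref{basic}(a), it is enough to show
that the span contains $V_b^*A_0V_a$. By \eqref{shift} we have
$A_0V_a\subset\sum_kS^kV_aA_0$, so we need only consider $V_b^*S^kV_a$. With
$d=\gcd(a,b)$, Lemma~\ref{basic}(b) shows that this is $0$ or
$V_{b/d}^*S^{k/d}V_{a/d}$, and \eqref{wick} applies.
\end{proof}

\section{Faithful representations of the additive boundary quotient}\label{faithful}

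We can now prove the uniqueness theorem \cite[Theorem~3.5]{bhlr}.

\begin{thm}\label{unique}
Let $S$ and $\{V_p\}$ be isometries on a Hilbert space $H$ which satisfy
\textup{(T1)--(T3)}, \textup{(T5)} and \textup{(Q6)}. The associated representation
$\pi$ of $\Tadd$ is faithful if and only if
\begin{equation}\label{room}
\prod_{p\in F}\prod_{k=0}^{p-1}(1-S^kV_pV_p^*S^{*k})\ne0
\quad\text{for each finite set $F$ of primes.}
\end{equation}
\end{thm}

The two preparatory results hold equally for $\TT(\nxnx)$, so we let $B$ denote
either $\Tadd$ or $\TT(\nxnx)$. In this section $A_0$, $W_{k,a}$ and $P_a$ refer to
the universal family $(s,v)$ in $B$. By Proposition~\ref{key} the $P_p$ commute, so
\[
Q_F:=\prod_{p\in F}(1-P_p)
\]
is a projection, and it commutes with $s$. By Lemma~\ref{basic}(c), the product in
\eqref{room} is $\pi(Q_F)$.

\begin{lemma}\label{cyclic}
There is a faithful representation $\tau$ of $B$ on a Hilbert space $K$ such that,
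with $K_0=\bigcap_p\ker\tau(P_p)$, the set $\tau(B)K_0$ spans a dense subspace of $K$,
and $\tau(f)|_{K_0}\ne0$ for every nonzero $f\in C^*(s)$.
\end{lemma}

\begin{proof}
Represent $B$ faithfully and unitally on a Hilbert space $H_0$, and define
$\lambda_a$ on $\ell^2(\nx)$ by $\lambda_a\delta_n=\delta_{an}$. The isometries
$\lambda_p$ satisfy (T2) and (T3), so $s\otimes1$ and $v_p\otimes\lambda_p$ satisfy
the defining relations of $B$. Let $\tau$ be the resulting representation on
$K=H_0\otimes\ell^2(\nx)$.

To see that $\tau$ is faithful, let $d(n)$ be the number of divisors of $n$, and
consider the unit vectors $\eta_n=d(n!)^{-1/2}\sum_{c\mid n!}\delta_c$. For
$n\ge m:=a\vee b$ we have
\[
(\lambda_a\lambda_b^*\eta_n\,|\,\eta_n)=\frac{d(n!/m)}{d(n!)}
=\prod_{p\mid m}\Big(1-\frac{e_p(m)}{e_p(n!)+1}\Big),
\]
and this tends to $1$ as $n\to\infty$. For $x=fv_av_b^*g$ with $f,g\in A_0$ we have
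$\tau(x)=x\otimes\lambda_a\lambda_b^*$, so the isometries
$J_n:\xi\mapsto\xi\otimes\eta_n$ satisfy $J_n^*\tau(x)J_n\to x$ in norm. By
Corollary~\ref{span}, this convergence holds for all $x\in B$. Thus $\tau$ is
faithful.

Since $\tau(P_p)=P_p\otimes\lambda_p\lambda_p^*$, the subspace $H_0\otimes\delta_n$ is
invariant for every $\tau(P_p)$, and is annihilated by it when $p\nmid n$. In
particular $H_0\otimes\delta_1\subset K_0$, which gives the assertion about $C^*(s)$.

We show by induction on $n$ that $H_0\otimes\delta_n$ lies in the closed span $K'$ of
$\tau(B)K_0$. Let $\xi\in H_0\otimes\delta_n$, and let $F$ be the set of primes
dividing $n$. Then $\tau(Q_F)\xi\in K_0$. For $p\in F$, the vectors
$\tau(W_{k,p}^*)\xi$ belong to $H_0\otimes\delta_{n/p}\subset K'$, so
$\tau(P_p)\xi\in K'$. Since $1-Q_F\in\sum_{p\in F}BP_p$, it follows that $\xi\in K'$.
\end{proof}

\begin{prop}\label{criterion}
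A representation $\pi$ of $B$ is faithful if and only if, for each finite set $F$ of
primes, the homomorphism $f\mapsto\pi(fQ_F)$ is injective on $C^*(s)$.
\end{prop}

\begin{proof}
Take $\tau$ as in Lemma~\ref{cyclic}, and let $E$ be the projection onto $K_0$, so
that $\tau(Q_F)E=E$. If $f\in C^*(s)$ is nonzero, then
$\tau(fQ_F)E=\tau(f)E\ne0$, so $fQ_F\ne0$. Hence the condition is necessary.

Now suppose that it holds. By Corollary~\ref{span}, the finite sums
\[
x=f+\sum_ig_iv_{a_i}v_{b_i}^*h_i\qquad(f,g_i,h_i\in A_0,\ a_ib_i>1)
\]
are dense in $B$. Given such an $x$, let $F$ be the set of primes dividing some
$a_ib_i$. Since $v_a=P_pv_a$ when $p\mid a$, and $Q_F$ commutes with $A_0$, we have
$Q_FxQ_F=fQ_F$. Injective homomorphisms are isometric, so
\[
\|E\tau(x)E\|=\|E\tau(fQ_F)E\|\le\|f\|=\|\pi(fQ_F)\|=\|\pi(Q_FxQ_F)\|\le\|\pi(x)\|.
\]
By continuity, $\|E\tau(x)E\|\le\|\pi(x)\|$ for all $x\in B$. If $\pi(x)=0$, then
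$E\tau(y^*xz)E=0$ for all $y,z\in B$. Because $\tau(B)K_0$ spans a dense subspace,
this forces $\tau(x)=0$, and hence $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
If $\pi$ is faithful, then Proposition~\ref{criterion} with $f=1$ gives \eqref{room}.
Conversely, assume \eqref{room} and fix $F$. By Proposition~\ref{criterion} and the
functional calculus, it suffices to show that the restriction of the unitary $S$ to
$\pi(Q_F)H$ has spectrum $\T$.

Choose a unit vector $\eta\in\pi(Q_F)H$ and a prime $r\notin F$. Both $S$ and $V_r$
commute with $\pi(Q_F)$, the latter by Proposition~\ref{key}. So the vectors
$S^kV_r\eta$ with $0\le k<r$ lie in $\pi(Q_F)H$, and they are orthonormal by (T5).
For $z\in\T$, the unit vector $\xi=r^{-1/2}\sum_{k=0}^{r-1}z^{-k}S^kV_r\eta$ satisfies
\[
\|S\xi-z\xi\|=r^{-1/2}\,\|z^{1-r}S^rV_r\eta-zV_r\eta\|\le2r^{-1/2}.
\]
Since $r$ can be taken arbitrarily large, $z$ is in the spectrum.
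\end{proof}

We also recover \cite[Theorem~2.1]{bhlr}, which was deduced there from
\cite[Theorem~3.7]{lr96}.

\begin{cor}\label{uniqueT}
A representation $\pi$ of $\TT(\nxnx)$ is faithful if and only if
$\pi((1-ss^*)Q_F)\ne0$ for each finite set $F$ of primes.
\end{cor}

\begin{proof}
By Example~\ref{model}, $s$ is not unitary. Coburn's theorem therefore shows that
$f\mapsto\pi(fQ_F)$ is injective on $C^*(s)$ exactly when it does not annihilate
$1-ss^*$. Now apply Proposition~\ref{criterion}.
\end{proof}

\begin{example}\label{regular}
Let $I$ be $\N$ or $\Z$. On $\ell^2(I\rtimes\nx)=\ell^2(I)\otimes\ell^2(\nx)$, the left
translations by $(1,1)$ and $(0,p)$ are $U\otimes1$ and $R_p\otimes\lambda_p$, and
these satisfy (T1)--(T5). The vector $\delta_0\otimes\delta_1$ is fixed by the image
of every $Q_F$, and when $I=\N$ also by the image of $1-ss^*$. So
Corollary~\ref{uniqueT} and Theorem~\ref{unique} identify $\TT(\nxnx)$ and $\Tadd$
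with the $C^*$-algebras generated by the left regular representations of $\nxnx$ and
$\Z\rtimes\nx$.
\end{example}

\section{The four algebras and their product systems}\label{exel}

Two Exel systems are studied in \cite{bhlr}. The first is $(C(\T),\nx,\alpha,L)$,
where $\alpha_a(f)(z)=f(z^a)$ and $L_a(f)(z)=a^{-1}\sum_{w^a=z}f(w)$. The second is
$(\TT,\nx,\beta,K)$, where $\beta_a(U)=U^a$ and $K_a(f)=R_a^*fR_a$ on $\ell^2(\N)$;
that this is an Exel system will be confirmed in Lemma~\ref{concrete}. We denote
their product systems by $M_L$ and $M_K$. The following result combines Theorems~5.2
and~6.6 of \cite{bhlr}.

\begin{thm}\label{isos}
There are isomorphisms
\begin{align*}
\phi_1&:\Tadd\to\NT(M_L),&\phi_2&:\qn\to C(\T)\rtimes_{\alpha,L}\nx,\\
\theta_1&:\TT(\nxnx)\to\NT(M_K),&\theta_2&:\Tmult\to\TT\rtimes_{\beta,K}\nx
\end{align*}
such that $\phi_1$ and $\theta_1$ take $s$ to $i_1(U)$ and $v_p$ to $i_p(q_p(1))$,
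and $\phi_2$ and $\theta_2$ take $s$ to $j_1(U)$ and $v_p$ to $j_p(q_p(1))$. Here
$U=\iota$ in the case of $M_L$.
\end{thm}

We handle the two systems together. Let $(U,R)$ be the family on $\ell^2(I)$ from
Example~\ref{model}, and put $A=C^*(U)$. For the rest of the section
$(A,\nx,\alpha,L)$ stands for the first system if $I=\Z$ and for the second if
$I=\N$, and $M$ is its product system.

\begin{lemma}\label{concrete}
For $f\in A$ we have $R_af=\alpha_a(f)R_a$ and $L_a(f)=R_a^*fR_a$. The maps
$q_a(f)\mapsto fR_a$ identify $M_a$ with
\begin{equation}\label{fibre}
AR_a=\sum_{k=0}^{a-1}U^kR_aA,
\end{equation}
the product in $M$ with the product of operators, and $\langle m,n\rangle$ with
$m^*n$. The elements $U^kR_a$ with $0\le k<a$ form an orthonormal basis for $M_a$.
\end{lemma}

\begin{proof}
The first formula holds for $f=U$ and $f=U^*$ by Lemma~\ref{basic}(a), and hence for
all $f$. The second is a definition when $I=\N$. When $I=\Z$, both sides send
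$\iota^n$ to $\iota^{n/a}$ if $a\mid n$ and to $0$ otherwise.

The $U^kR_a$ are isometries with orthogonal ranges, so the right-hand side of
\eqref{fibre} is closed. By \eqref{shift} it is invariant under left multiplication
by $A$, so it contains $AR_a$. The first formula gives the reverse inclusion. It
follows that $R_a^*AR_a\subset A$, and taking adjoints in the first formula gives
$L_a(\alpha_a(f)g)=fL_a(g)$. Since also $R_aR_b=R_{ab}$, we do have an Exel system.
The remaining assertions follow from \eqref{fibre} and the identities
\[
(fR_a)^*(gR_a)=L_a(f^*g),\qquad(fR_a)(gR_b)=f\alpha_a(g)R_{ab}.\qedhere
\]
\end{proof}

We make this identification from now on, so that $q_a(1)=R_a$. The identity operator
on $M_a$ is $\sum_{k=0}^{a-1}\Theta_{U^kR_a,U^kR_a}$, so every adjointable operator is
compact, as promised in \S\ref{prelim}. For any representation $\psi$, the element
$\psi_1(1)$ is an identity for the $C^*$-algebra generated by $\psi$. Thus we need
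only consider \emph{unital} representations, those with $\psi_1(1)=1$.

\begin{prop}\label{dictionary}
The formulas $S=\psi_1(U)$ and $V_p=\psi_p(R_p)$ give a bijection between the unital
representations $\psi$ of $M$ in a unital $C^*$-algebra and the affine families
$(S,V)$ in that algebra, where $S$ is required to be unitary if $I=\Z$. Moreover,
$\psi$ is Nica covariant if and only if \textup{(T3)} holds, and is Cuntz-Pimsner
covariant if and only if \textup{(Q5)} holds.
\end{prop}

\begin{proof}
For $(U,R)$, the relations (T1), (T2) and (T4) are identities between products in $M$,
while (T5) and $R_p^*R_p=1$ are statements about inner products. So a unital
representation $\psi$ carries $(U,R)$ to an affine family. This family determines
$\psi_1$, and then determines $\psi$ because
\begin{equation}\label{psi}
\psi_a\Big(\sum_{k=0}^{a-1}U^kR_af_k\Big)=\sum_{k=0}^{a-1}S^kV_a\psi_1(f_k)
\qquad(f_k\in A).
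\end{equation}

Conversely, let $(S,V)$ be given. Coburn's theorem or the functional calculus provides
a unital homomorphism $\psi_1$ on $A$ with $\psi_1(U)=S$, and we define $\psi_a$ by
\eqref{psi}. Then $\psi_a(mg)=\psi_a(m)\psi_1(g)$ for $g\in A$, and
Lemma~\ref{basic}(c) gives $\psi_a(m)^*\psi_a(n)=\psi_1(m^*n)$. Since both families
satisfy \eqref{shift}, we have $\psi_a(fm)=\psi_1(f)\psi_a(m)$ for $f=U$ and $f=U^*$,
and hence for all $f\in A$. In particular $\psi_a(fR_a)=\psi_1(f)V_a$. Now take
$m\in M_a$ and $n=gR_b\in M_b$, and write $mg=hR_a$ with $h\in A$. Then
\[
\psi_a(m)\psi_b(n)=\psi_a(mg)V_b=\psi_1(h)V_{ab}=\psi_{ab}(mn),
\]
so $\psi$ is a representation.

For the covariance conditions, note that $\psi^{(a)}(1)=P_a$. Let $a\mid c$ and
$X\in\KK(M_a)$. Checking on rank-one operators gives
$\psi^{(a)}(X)\psi_a(m)=\psi_a(Xm)$ for $m\in M_a$. Since $M_c=M_aR_{c/a}$, it follows
that $\psi^{(a)}(X)\psi_c(n)=\psi_c(\iota_a^c(X)n)$ for $n\in M_c$. We multiply on the
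right by $\psi_c(n)^*$ and sum over the basis vectors $n=U^kR_c$. This gives the first
equality in
\begin{equation}\label{compress}
\psi^{(c)}(\iota_a^c(X))=\psi^{(a)}(X)P_c=P_c\psi^{(a)}(X),
\end{equation}
and the second follows by taking adjoints.

With $a=1$, \eqref{compress} shows that $\psi$ is Cuntz-Pimsner covariant if and only
if every $P_c=1$. By Corollary~\ref{full}, this is equivalent to (Q5). With
$c=a\vee b$, it shows that \eqref{nica} reads
\[
\psi^{(a)}(X)P_aP_b\psi^{(b)}(Y)=\psi^{(a)}(X)P_{a\vee b}\psi^{(b)}(Y).
\]
This holds for all $X$ and $Y$ if and only if $P_aP_b=P_{a\vee b}$, as we see by taking
$X$ and $Y$ to be the identities. So Nica covariance is equivalent to (T3) by
Proposition~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isos}]
By Proposition~\ref{dictionary} and Corollary~\ref{full}, the unital Nica-covariant
representations of $M_K$ correspond to the families satisfying (T1)--(T5), and the
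unital Cuntz-Pimsner covariant representations to those which satisfy (Q5) as well.
For $M_L$ we add (Q6) in each case. These four lists of relations present
$\TT(\nxnx)$, $\Tmult$, $\Tadd$ and $\qn$, respectively. In each case, then, the two
universal properties give homomorphisms in both directions which exchange $(s,v)$ with
the family of the universal representation of $M$. By \eqref{psi} the latter family
generates $\NT(M)$ or $\OO(M)$, so the two homomorphisms are mutually inverse.
\end{proof}

\section{Compatibility of the isomorphisms}\label{cube}

It remains to prove \cite[Theorem~7.4]{bhlr}. Let $\rho:\TT\to C(\T)$ be the
homomorphism with $\rho(U)=\iota$. Since (Q5) implies (T3) for affine families, the
representations $j$ of $M_K$ and $M_L$ are Nica covariant. Thus there are canonical
quotient maps $\NT(M)\to\OO(M)$ which take $i$ to $j$.

\begin{thm}
There are homomorphisms $\rho_{\NT}:\NT(M_K)\to\NT(M_L)$ and
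$\rho\rtimes\id:\OO(M_K)\to\OO(M_L)$ such that
\[
\rho_{\NT}\big(i_a(q_a(f))\big)=i_a(q_a(\rho(f))),\qquad
(\rho\rtimes\id)\big(j_a(q_a(f))\big)=j_a(q_a(\rho(f)))
\]
for $a\in\nx$ and $f\in\TT$. The following diagram, in which the unlabelled arrows are
the quotient maps, commutes:
\[
\xymatrix@C=1.2em@R=1.8em{
\TT(\nxnx)\ar[rr]^{\theta_1}\ar[dd]\ar[dr]
  &&\NT(M_K)\ar'[d][dd]^{\rho_{\NT}}\ar[dr]&\\
&\Tmult\ar[rr]^(.35){\theta_2}\ar[dd]
  &&\TT\rtimes_{\beta,K}\nx\ar[dd]^{\rho\rtimes\id}\\
\Tadd\ar'[r][rr]^{\phi_1}\ar[dr]&&\NT(M_L)\ar[dr]&\\
&\qn\ar[rr]^{\phi_2}&&C(\T)\rtimes_{\alpha,L}\nx.}
\]
\end{thm}

\begin{proof}
Define $\rho_{\NT}$ and $\rho\rtimes\id$ by transporting the quotient maps
$\TT(\nxnx)\to\Tadd$ and $\Tmult\to\qn$ along the isomorphisms of Theorem~\ref{isos}.
The stated formulas hold for $a=1$ and $f=U$, and for $f=1$ and all $a$. They
therefore hold in general, because $q_a(f)=q_1(f)q_a(1)$. Each of the eight algebras is
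generated by a distinguished affine family, and each arrow takes one of these families
to the next. Hence the diagram commutes.
\end{proof}

\end{document}
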